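\documentclass[11pt,a4paper]{article}
\usepackage[hmargin=2.7cm,vmargin=2.8cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,parskip}

\DeclareMathOperator{\diag}{diag}
\newcommand{\er}{\mathbb{R}}
\newcommand{\cee}{\mathbb{C}}
\newcommand{\zet}{\mathbb{Z}}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Gi}{\mathrm{Gi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\z}{\zeta}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\tvp}{{\widetilde\varphi}}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Ll}{\mathcal L}
\newcommand{\sL}{\mathsf L}
\newcommand{\pee}{\mathbf p}
\newcommand{\que}{\mathbf q}
\newcommand{\ff}{\mathbf f}
\newcommand{\rr}{\mathbf r}
\newcommand{\MM}{\mathbf M}
\newcommand{\JJ}{\mathbf J}
\newcommand{\Aop}{\mathbf A}
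\newcommand{\Gop}{\mathbf G}
\newcommand{\Een}{\mathbf 1}
\newcommand{\tpi}{\frac{1}{2\pi i}}
\newcommand{\bol}{\hfill$\square$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rhp}[theorem]{RH problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Tacnode kernels of every order and every Bessel parameter:\\ Riemann-Hilbert versus Airy resolvent formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The correlation kernel of the tacnode process can be written either with a $4\times4$ Riemann-Hilbert problem or with the resolvent of an Airy operator. Delvaux proved that the two formulas agree, and asked for an extension to the hard-edge tacnode with a general Bessel parameter $\alpha$.

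We prove the equality for every $\alpha>-1$ and for tacnodes of every order $n$. The Airy function is replaced by a higher-order Airy function with a phase of degree $2n+1$, and the Riemann-Hilbert problem has size $4n\times4n$. We show that this problem is solvable and that its kernel is a limit of resolvent expressions for explicit trace class operators. For non-integer $\alpha$ the limit is evaluated as one resolvent plus a term of finite rank. At order one the operator in this resolvent is built from the Airy and Scorer functions.
\end{abstract}

\section{Introduction}

When two groups of non-intersecting Brownian motions touch in one point of the time-space plane, their local statistics are described by the tacnode kernel. This kernel was found in two forms. Delvaux, Kuijlaars and Zhang \cite{DKZ} expressed it through a Riemann-Hilbert problem (RH problem) of size $4\times4$, see also \cite{DG}. The papers \cite{AFvM,AJvM,FV,Joh} expressed it through the resolvent of the Airy operator on a half-line. Delvaux \cite[Theorem~2.4]{D2} proved that the two forms are equal, following an idea of Baik, Liechty and Schehr \cite{BLS}. Kuijlaars \cite{Kui} then found resolvent formulas for the whole RH matrix, and Liechty and Wang \cite{LW1} wrote this matrix as an integral transform of the Flaschka-Newell functions \cite{FN}.

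Non-intersecting squared Bessel paths with parameter $\alpha>-1$ have a similar critical point when they touch the origin. The resulting \emph{hard-edge tacnode kernel} is given in \cite{D1} by a $4\times4$ RH problem whose jumps depend on $\nu=\alpha+1/2$. For $\nu=0$ this is the RH problem of the symmetric tacnode. The extension of the equality of kernels to general $\alpha$ is posed as an open problem in \cite[Remark~1.2]{D2}. Delvaux and Vet\H o \cite{DV} obtained an Airy resolvent formula for integer $\alpha$, and Ferrari and Vet\H o \cite{FV2} obtained one for Brownian motions with an absorbing wall. Liechty and Wang \cite{LW2} identified the cases $\alpha=\mp1/2$ with the even and odd parts of the tacnode kernel, and treated half-integer $\alpha$ by Schlesinger transformations. They point out that the resolvent formulas of \cite{DV} do not extend directly to non-integer $\alpha$.

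The Airy function also has analogues of higher order. They govern multicritical edges of fermionic systems and random partitions, and are tied to the Painlev\'e~II hierarchy \cite{BBW,CCG}. Higher-order tacnodes were found in a free fermionic model by Maroncelli and St\'ephan \cite{MS}. We are not aware of a RH problem for them that generalizes the one in \cite{DKZ}.

In this paper we treat both generalizations together. For each order $n\ge1$ and each $\nu>-1/2$ we formulate a RH problem of size $4n\times4n$ and prove that it is solvable. Theorem~\ref{thm:main} states that its kernel is the limit as $\eps\downarrow0$ of a resolvent expression for the Hankel operator built from
\[
A_\eps(x)=\tpi\int\Big(\frac{\eps+\z}{\eps-\z}\Big)^{\nu}e^{2\theta(\z)-x\z}\ud\z ,
\]
where $\theta$ is an odd polynomial of degree $2n+1$. For $\nu=0$ there is no dependence on $\eps$, and the case $n=1$, $\nu=0$ is the theorem of \cite{D2}. Theorem~\ref{thm:exact} evaluates the limit whenever $\nu$ is not a half-integer. Corollary~\ref{cor:hard} answers the question of \cite{D2} for all $\alpha>-1$.

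The proof differs from the one in \cite{D2}: it uses no Lax pair and no differentiation with respect to a parameter. We construct a meromorphic function with the same jumps as the RH matrix, identify it with the RH kernel by Liouville's theorem, and identify it with the resolvent expression by a projection argument. Several ingredients come from earlier work. The use of recessive solutions as building blocks is from \cite{Kui}. Our integral transform extends the three-legged contour integrals of \cite{LW1}, which cover $n=1$, $\nu=0$. The vanishing lemma follows the pattern of \cite{CKV}. A finite-dimensional enlargement of $L^2(\er_+)$, as in Theorem~\ref{thm:exact}, occurs in \cite{DV} for integer $\alpha$. For integer $\nu$, the rational factor in $A_\eps$ is of the type introduced in \cite{BBP}.

\begin{remark}
We consider single-time kernels only, and for $n\ge2$ we make no claim about convergence of a particle model. If $\nu\ne0$ we assume the reflection symmetry that is present in the squared Bessel model. If $\nu$ is a half-integer we do not evaluate the limit in Theorem~\ref{thm:main}, except for the hard-edge kernel with $\alpha=0$.
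\end{remark}

\section{Statement of results}

\subsection{Definition of the tacnode kernels}

Fix an integer $n\ge1$ and a number $\nu>-1/2$, and put
\[
m=2n,\qquad N=2n+1,\qquad \om=e^{\pi i\nu}.
\]
Let $\theta$ be a real odd polynomial of degree $N$ whose leading coefficient has the sign $(-1)^{n+1}$. Let $Q$ be a complex polynomial of degree at most $N$. We assume that the coefficient of $\z^N$ in $Q$ is $\rho$ times that in $\theta$, with $-1<\rho<1$, and that
\begin{equation}\label{assume}
\nu=0\qquad\text{or}\qquad Q\text{ is even}.
\end{equation}
The two touching groups correspond to the two phases $\Phi_\pm=Q\pm\theta$.

\subsubsection{Definition of the kernel $K$}

The jumps of the RH problem are most easily given as linear relations between its columns. For a sequence $c=(c_k)_{k\in\zet}$ and $l\in\zet$ put
\[
U_l(c)=\sum_{j=1}^{n}c_{lN+n+1-2j},\qquad V_l(c)=\sum_{j=0}^{n}c_{lN+n-2j}.
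\]
Let $\Ss$ be the space of all sequences such that
\begin{align}
c_{k+N}-c_{k-N}&=(\om-\om^{-1})c_k, && k\in\zet,\label{R1}\\
V_l(c)&=\om U_l(c)-U_{l+1}(c), && l\in\zet.\label{R2}
\end{align}
Any $2m$ consecutive terms are coordinates on $\Ss$, see Lemma~\ref{lem:S}. We call $k$ \emph{special} if $k\equiv\pm n\bmod N$. One element of $\Ss$ is the sequence $d$ given by
\begin{equation}\label{def:d}
d_{lN\pm n}=\pm\om^l,\qquad d_k=0\quad\text{if $k$ is not special}.
\end{equation}

Let $\chi_k=(-1)^{n+k+1}$, which we also read as a sign $\pm$. Then $\Phi_{\chi_k}$ has the leading term $(-1)^ka_k\z^N/N$ with $a_k>0$. For large $z$ on the Riemann surface of the logarithm, let $\z_k=\z_k(z)$ be the root of $\Phi_{\chi_k}'(\z)=z$ with $\arg\z_k=(\arg z-k\pi)/m+o(1)$. Put
\[
\Ee_k(z)=\frac{\exp(\Phi_{\chi_k}(\z_k)-z\z_k)}{\sqrt{2\pi\Phi_{\chi_k}''(\z_k)}},
\]
where the square root has argument $k\pi/N+o(1)$ on the ray $\arg z=k\pi/N$. Let $\phi_k=\pi-\pi/N$, except that $\phi_k=\pi/2+\pi/(2N)$ if $\rho\ne0$ and $k$ is special. For $n=1$ these two values coincide. Finally let $\varpi=\om$ if $\nu\ge0$ and $\varpi=-\om^{-1}$ if $\nu<0$.

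\begin{rhp}\label{rhp}
Find column vectors $M_k(z)\in\cee^{2m}$, $k\in\zet$, with entries $M_k^{(\varsigma,q)}$ labelled by $\varsigma\in\{+,-\}$ and $0\le q<m$, that have the following properties.
\begin{itemize}
\item[(1)] $M_k$ is analytic on the Riemann surface of $\log z$, and $M_{k+2N}(ze^{2\pi i})=M_k(z)$.
\item[(2)] For each $z$, every entry of the sequence $(M_k(z))_{k\in\zet}$ belongs to $\Ss$.
\item[(3)] As $z\to\infty$ with bounded argument, $M_k(z)=O(\exp(C|z|^{N/m}))$ for some $C$. Uniformly for $|\arg z-k\pi/N|\le\phi_k$,
\begin{equation}\label{asy}
M_k^{(\varsigma,q)}(z)=\z_k^q\,\Ee_k(z)\big(\delta_{\varsigma,\chi_k}+O(|z|^{-1/m})\big).
\end{equation}
\item[(4)] As $z\to0$ with bounded argument, $M_k=O(|z|^{-|\nu|})$ and $M_{k+N}-\varpi M_k=O(|z|^{|\nu|})$.
\end{itemize}
\end{rhp}

To obtain the customary form, define a $4n\times4n$ matrix by
\begin{equation}\label{window}
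(M_{j-m+1},\dots,M_{j+m})\qquad\text{for } j\pi/N\le\arg z\le(j+1)\pi/N .
\end{equation}
By (1) and (2) it has constant jumps on $2N$ rays. If $\rho=0$ or $n=1$, then \eqref{asy} gives its asymptotics in every direction.

\begin{proposition}\label{prop:solv} (Solvability.)
RH problem~\ref{rhp} has a solution, and it is unique up to left multiplication by a constant invertible matrix. For each $z$, any $2m$ consecutive vectors $M_k(z)$ are linearly independent.
\end{proposition}

Define a column vector $\pee$ and a row vector $\que$ by
\begin{equation}\label{def:pq}
\pee(z)=z^{-\nu}V_0(M(z)),\qquad \que(z)M_k(z)=z^{-\nu}d_k\quad\text{for all }k .
\end{equation}
The relations \eqref{R1}--\eqref{R2} imply $V_{l+1}=-\om^{-1}V_l$, and we have $d_{k+N}=\om d_k$. Hence $\pee$ and $\que$ are single-valued in $\cee\setminus\{0\}$. The RH kernel is
\begin{equation}\label{def:K}
K(u,v)=|uv|^\nu\,\frac{\que(v)\pee(u)}{2\pi i(u-v)},\qquad u,v\in\er\setminus\{0\}.
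\end{equation}
It does not depend on the choice of the solution.

\subsubsection{Definition of the kernel $\Ll_\eps$}

Let $\gamma_0$ be the union of the rays $\arg\z=\pm n\pi/N$. Let $\gamma=\gamma_+$ be a deformation of $\gamma_0$ inside the unit disk that lies in $\Re\z>0$, and put $\gamma_-=-\gamma_+$. These contours and the imaginary axis are oriented upwards. Powers in this subsection have their principal values. The entire function
\[
D(w)=\sqrt{\pi/2}\;w^{1/2-\nu}\big(I_{\nu-1/2}(w)+I_{\nu+1/2}(w)\big)
\]
is a multiple of the rank one Dunkl kernel, and it equals $e^w$ if $\nu=0$. Put
\[
\vp_{Q,u}(\z)=|u|^\nu e^{Q(\z)}D(-u\z),\qquad Q^\dagger(\z)=-Q(-\z).
\]
For $\eps\ge0$ and $x\ge0$ define
\begin{align}
A_\eps(x)&=\tpi\int_{\gamma_0}(\eps+\z)^\nu(\eps-\z)^{-\nu}e^{2\theta(\z)-x\z}\ud\z,\label{def:A}\\
b^{\eps,\pm}_{Q,u}(x)&=\tpi\int_{\gamma}(\eps+\z)^\nu e^{\theta(\z)-x\z}\vp_{Q,u}(\pm\z)\ud\z.\label{def:b}
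\end{align}
Let $\Aop_\eps$ be the operator on $L^2(\er_+)$ with kernel $A_\eps(x+y)$. Write $\langle\cdot,\cdot\rangle$ for the bilinear integral pairing on $L^2(\er_+)$ or $L^2(\er_+)^2$. With $b^\eps_{Q,u}=(b^{\eps,+}_{Q,u},b^{\eps,-}_{Q,u})$, the resolvent kernel is
\begin{equation}\label{def:L}
\Ll_\eps(u,v)=\big\langle b^\eps_{Q,u},\Gop_\eps^{-1}b^\eps_{Q^\dagger,v}\big\rangle,\qquad
\Gop_\eps=\begin{pmatrix}\Een&\Aop_\eps\\ \Aop_\eps&\Een\end{pmatrix}.
\end{equation}
By block elimination, for any two vectors $b,\tilde b$,
\begin{equation}\label{block}
\langle b,\Gop_\eps^{-1}\tilde b\rangle=\langle b^-,\tilde b^-\rangle+\big\langle b^+-\Aop_\eps b^-,(\Een-\Aop_\eps^2)^{-1}(\tilde b^+-\Aop_\eps\tilde b^-)\big\rangle .
\end{equation}

\subsection{Connection between the kernels $K$ and $\Ll_\eps$}

The main result of the paper is the following.

\begin{theorem}\label{thm:main} (Equality of kernels.)
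Let $n\ge1$ and $\nu>-1/2$, and let $\theta,Q$ be as above. For $\eps>0$ the operator $\Aop_\eps$ is trace class and $\Gop_\eps$ is invertible. For all $u,v\in\er\setminus\{0\}$,
\[
K(u,v)=\lim_{\eps\downarrow0}\Ll_\eps(u,v).
\]
\end{theorem}

The limit is singular: $A_0$ is periodic in $\nu$, and in general one cannot simply put $\eps=0$. To describe what is lost, consider pairs of functions $g=(g_+,g_-)$ and write
\begin{equation}\label{def:ell}
[g]=g_++g_-,\qquad \ell_\vp(g)=\tpi\sum_\pm\int_{\gamma_\pm}g_\pm(\z)\vp(\z)\ud\z .
\end{equation}
Suppose $\nu\notin\frac12+\zet$ and put $\mu=\lfloor\nu+1/2\rfloor$. Let $\mathcal P$ be the space of pairs $g=(e^\theta P_+,e^{-\theta}P_-)$, where $P_\pm$ are polynomials of degree less than $\mu$ and $[g]=O(\z^\mu)$ at the origin. Since $P_+$ determines $P_-$, this space has dimension $\mu$. Choose a basis $g^1,\dots,g^\mu$ with real polynomials. Define $\mathsf a_j\in L^2(\er_+)^2$ by the Fourier integrals
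\[
\mathsf a_j^\pm(x)=\tpi\int_{i\er}(\pm\z)^\nu e^{\pm\theta(\z)\mp x\z}\,[g^j](-\z)\,|\z|^{-2\nu}\ud\z,
\]
and put
\begin{align*}
\Delta_{jk}&=\tpi\int_{i\er}[g^j](\z)\,[g^k](-\z)\,|\z|^{-2\nu}\ud\z-\langle\mathsf a_j,\Gop_0^{-1}\mathsf a_k\rangle,\\
\mathsf c_{Q,j}(u)&=\ell_{\vp_{Q,u}}(g^j)-\langle\mathsf a_j,\Gop_0^{-1}b^0_{Q,u}\rangle .
\end{align*}

\begin{theorem}\label{thm:exact} (Evaluation of the limit.)
If $\nu\notin\frac12+\zet$, then $\Gop_0$ is invertible, the matrix $\Delta$ is positive definite, and
\[
K(u,v)=\Ll_0(u,v)+\sum_{j,k=1}^{\mu}\mathsf c_{Q,j}(u)\,(\Delta^{-1})_{jk}\,\mathsf c_{Q^\dagger,k}(v).
\]
In particular, $K=\Ll_0$ if $|\nu|<1/2$.
\end{theorem}

Theorems~\ref{thm:main} and \ref{thm:exact} are proved in Section~\ref{sec:main}.

\subsection{Order one and the hard-edge tacnode}

Let $K_{\rm tac}$ be the RH tacnode kernel of \cite{D2}, with parameters $r_1,r_2>0$ and $s_1,s_2,\tau\in\er$. Let $K^\alpha_{\rm hard}$ be the hard-edge tacnode kernel of \cite{D1}, with parameters $\alpha>-1$ and $s,\tau\in\er$. Their definitions are recalled in Section~\ref{sec:one}.

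\begin{proposition}\label{prop:one} (Order one.) Let $n=1$ and
\[
\Phi_+(\z)=\frac{\z^3}{3r_2^2}-\tau\z^2-\Big(\frac{2s_2}{r_2}-r_2^2\tau^2\Big)\z,\qquad
\Phi_-(\z)=-\frac{\z^3}{3r_1^2}-\tau\z^2+\Big(\frac{2s_1}{r_1}-r_1^2\tau^2\Big)\z .
\]
(a) If $\nu=0$, then $K=K_{\rm tac}$.

(b) If $r_1=r_2=1$, $s_1=s_2=s$ and $\nu=\alpha+1/2$, then
\begin{equation}\label{evenpart}
K^\alpha_{\rm hard}(u^2,v^2)=\frac{K(u,v)+K(-u,v)}{2\sqrt{uv}},\qquad u,v>0 .
\end{equation}
\end{proposition}

In case (a) we have $A_\eps(x)=C^{-1}\Ai(\sigma+x/C)$, where $C^3=r_1^{-2}+r_2^{-2}$ and $C\sigma=2s_1/r_1+2s_2/r_2-(r_1^2+r_2^2)\tau^2$. After the substitution $x\mapsto Cx$, formula \eqref{block} is the Ferrari-Vet\H o kernel in the form of \cite[Proposition~2.3]{D2}. So Theorem~\ref{thm:main} contains \cite[Theorem~2.4]{D2}.

In case (b) we have $\theta(\z)=\z^3/3-(2s-\tau^2)\z$ and $Q(\z)=-\tau\z^2$. Put
\[
\beta^\eps_{\tau,u}(x)=\tpi\int_\gamma\Big(1+\frac\eps\z\Big)^{\alpha+1/2}\sqrt{\pi\z}\;I_\alpha(u\z)\,e^{\z^3/3-\tau\z^2-(2s-\tau^2+x)\z}\ud\z .
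\]

\begin{corollary}\label{cor:hard} (Airy resolvent formula for the hard-edge tacnode.)
For all $\alpha>-1$, $s,\tau\in\er$ and $u,v>0$,
\[
K^\alpha_{\rm hard}(u^2,v^2)=\lim_{\eps\downarrow0}\big\langle\beta^\eps_{\tau,u},(\Een+\Aop_\eps)^{-1}\beta^\eps_{-\tau,v}\big\rangle .
\]
If $-1<\alpha<1$, the same formula holds with $\eps=0$. For every non-integer $\alpha$, a formula without a limit is given by \eqref{evenpart} and Theorem~\ref{thm:exact}.
\end{corollary}

Here $A_0$ is a classical function. With $\sigma=2^{2/3}(2s-\tau^2)$ and the Scorer function $\Gi(x)=\pi^{-1}\int_0^\infty\sin(t^3/3+xt)\ud t$, moving $\gamma_0$ to the imaginary axis gives
\[
A_0(x)=2^{-1/3}\big(\cos(\pi\nu)\,\Ai+\sin(\pi\nu)\,\Gi\big)(\sigma+2^{-1/3}x).
\]

\subsection{Outline of the paper}

Section~\ref{sec:prep} studies the space $\Ss$ and an auxiliary RH problem of size $2\times2$. In Section~\ref{sec:solv} we introduce an integral transform and prove Proposition~\ref{prop:solv}. Section~\ref{sec:main} contains the proofs of Theorems~\ref{thm:main} and \ref{thm:exact}. Proposition~\ref{prop:one} and Corollary~\ref{cor:hard} are proved in Section~\ref{sec:one}.

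\section{Preparations}\label{sec:prep}

\subsection{The space $\Ss$}

Put $t_k=\om^{-1}$ if $k\equiv n$, $t_k=-\om$ if $k\equiv n+1$ modulo $N$, and $t_k=0$ if $k$ is not special. For a sequence $J$ define
\[
(\sL J)_k=J_{k-1}-J_{k+1}-t_kJ_k,\qquad (TJ)_k=J_{k+N}.
\]
The operators $\sL$ and $T$ commute. Telescoping gives
\begin{equation}\label{telescope}
U_0(\sL J)=J_{-n}-J_n,\qquad V_0(\sL J)=(J_{-n-1}+\om J_{-n})-(J_{n+1}+\om^{-1}J_n).
\end{equation}

\begin{lemma}\label{lem:S}
Any $2m$ consecutive terms are coordinates on $\Ss$. On this space $T$ has determinant $1$ and $T-\varpi$ has rank $m$.
\end{lemma}

\begin{proof}
Let $\Ss_0$ be the $2N$-dimensional space of solutions of \eqref{R1}. On it, $T$ is the direct sum of $N$ companion matrices of $(\lambda-\om)(\lambda+\om^{-1})$. On the two-dimensional space $\ker\sL$, the shift $T$ acts by
\[
(J_{n-1},J_n)\mapsto(\om J_{n-1},\,J_{n-1}-\om^{-1}J_n).
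\]
This is a non-scalar matrix with the same characteristic polynomial. Hence $\ker\sL\subset\Ss_0$.

For $J\in\Ss_0$, \eqref{telescope} shows that $V_0-\om U_0+U_1$ takes the value $J_{n-N}-J_{n+N}+(\om-\om^{-1})J_n=0$ on $\sL J$. Applying $T$, we get $\sL\Ss_0\subset\Ss$. The relations \eqref{R2} for $l=0,1$ are independent on $\Ss_0$: in the coordinates $c_{-n},\dots,c_{3n+1}$, the term $c_n$ occurs only in the first and $c_{n+1}$ only in the second. So $\Ss=\sL\Ss_0\cong\Ss_0/\ker\sL$, and this space has dimension $2N-2=2m$.

If $J\in\Ss_0$ and $2m$ consecutive terms of $\sL J$ vanish, then $J$ agrees with an element of $\ker\sL$ in $2N$ consecutive places. It then agrees with it everywhere, so $\sL J=0$. This proves the first claim. The determinant of $T$ on $\Ss$ is $(-1)^N/(-1)=1$. The range of $T-\varpi$ on $\Ss_0$ is an $N$-dimensional eigenspace of $T$, which meets $\ker\sL$ in a line. So the rank on $\Ss$ is $N-1=m$.
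\end{proof}

\subsection{A Riemann-Hilbert problem of size $2\times2$}

By a \emph{triple} we mean $X=(y_0,y_+,y_-)$, where $y_0$ is entire, $y_\pm$ is analytic for $\pm\Re\z>0$ and continuous up to $i\er\setminus\{0\}$, $y_\pm=O(1+|\z|^{2\nu})$ at the origin, and
\begin{equation}\label{triple}
y_++y_-=|\z|^{2\nu}y_0\qquad\text{on }i\er\setminus\{0\}.
\end{equation}
An example is $(1,\upsilon_+,\upsilon_-)$, where $\upsilon_\pm=(\pm\z)^{2\nu}/(2\cos\pi\nu)$ if $\nu\notin\frac12+\zet$, and $\upsilon_\pm=-(\pm\z)^{2\nu}\log(\pm\z)/(\pi\sin\pi\nu)$ otherwise. Since $2\nu>-1$, every triple has the form
\begin{equation}\label{local}
y_\pm=\pm\hat y+y_0\upsilon_\pm,\qquad \hat y\text{ entire}.
\end{equation}

Let $\Sigma_k$ be the ray $\arg\z=-k\pi/N$ on the Riemann surface of the logarithm. Write $k=lN+j$ with $|j|\le n$. In the half-plane $|\arg\z+l\pi|<\pi/2$ define
\[
\psi_k(\z)=\psi_k[X](\z)=\begin{cases}(\z e^{l\pi i})^{\nu}\,y_0(\z),& n-j\text{ odd (\emph{first kind})},\\
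(\z e^{l\pi i})^{-\nu}\,y_{(-1)^l}(\z),& n-j\text{ even (\emph{second kind})}.\end{cases}
\]
Special indices are of the second kind. On the line $\arg\z=-\pi/2$, relation \eqref{triple} reads $\psi_{n-1}=\psi_{n+1}+\om^{-1}\psi_n$, and we also have $\psi_{n+2}=\om\psi_{n-1}$. The same holds with all indices shifted by $lN$. Hence the $\psi_k$ continue analytically to the whole Riemann surface, and
\begin{equation}\label{Lpsi}
\sL\psi=0 .
\end{equation}

The function $e^{-\chi_k\theta}$ decays like $e^{-c|\z|^N}$ on $\Sigma_k$. We also note that
\begin{equation}\label{sign}
\Re\theta(\z)\le0\quad\text{for large $\z$ with }n\pi/N\le|\arg\z|\le\pi/2,
\end{equation}
because $\Re\theta=0$ on $i\er$ and $\Re\theta'<0$ in these sectors. Let $\mathbf e_+,\mathbf e_-$ be the standard basis of $\cee^2$, and let $\wedge$ denote the determinant of two vectors.

\begin{proposition}\label{prop:small}
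There is a $\cee^2$-valued triple $(\ff_0,\ff_+,\ff_-)$ with $\ff_+\wedge\ff_0=\ff_0\wedge\ff_-=1$ such that
\begin{equation}\label{psi:asy}
\psi_k(\z)=e^{-\chi_k\theta(\z)}\big(\mathbf e_{-\chi_k}+O(1/\z)\big),\qquad\z\to\infty,
\end{equation}
uniformly in closed subsectors of $|\arg\z+k\pi/N|<3\pi/(2N)$. Moreover,
\begin{equation}\label{f:bound}
\ff_\pm=O(|\z|^\nu|e^{\pm\theta}|),\qquad \ff_0=O(|\z|^{-\nu}|e^{\mp\theta}|),\qquad\z\to\infty,\ \pm\Re\z\ge0 .
\end{equation}
\end{proposition}

For $n=1$ this is the Flaschka-Newell problem for the Hastings-McLeod solution, which is solved in \cite{CKV}.

\begin{proof}
For a $\cee^2$-valued triple, let $\Psi$ be the matrix with columns $\psi_k,\psi_{k+1}$ in the sector between $\Sigma_k$ and $\Sigma_{k+1}$. We order the columns so that the index with $\chi=-1$ comes first. By \eqref{Lpsi}, $\Psi$ has constant triangular jumps on the four special rays in the plane and no other jumps. Let $\Psi^0$ be the matrix that belongs to the triple $\big((0,1)^T,(1,\upsilon_+)^T,(-1,\upsilon_-)^T\big)$. It has determinant $1$. Put
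\[
Z=\Psi(\Psi^0)^{-1}\quad\text{for }|\z|<1,\qquad Z=\Psi\diag(e^{-\theta},e^{\theta})\quad\text{for }|\z|>1 .
\]
By \eqref{local}, triples correspond exactly to matrices $Z$ that are analytic in the unit disk and have the resulting jumps on the unit circle and on the four rays outside it. These jump matrices are piecewise analytic, have determinant $1$, are cyclically compatible at the nodes, and tend to $I$ exponentially fast.

For such jumps the Fredholm alternative holds \cite{Zhou}, \cite[Section~5.3]{DKMVZ}: a solution $Z=I+O(1/\z)$ exists if the only solution $Z=O(1/\z)$ is zero. Given a solution of the first type, $\det Z=1$ and \eqref{psi:asy} holds between $\Sigma_{k-1}$ and $\Sigma_{k+1}$. It extends to the larger sector by \eqref{Lpsi}. The bounds \eqref{f:bound} follow from \eqref{Lpsi} and \eqref{sign}.

In the same way, a row of a solution of the second type gives a scalar triple with
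\[
y_\pm=O(|\z|^{\nu-1}|e^{\pm\theta}|),\qquad y_0=O(|\z|^{-\nu-1}|e^{\mp\theta}|),\qquad\pm\Re\z\ge0 .
\]
The function $y_\pm(\z)\overline{y_0(-\bar\z)}$ is analytic and $O(\z^{-2})$ in $\pm\Re\z>0$, so its integral over $i\er$ vanishes. Adding the two integrals gives $\int_{i\er}|y_0|^2|\z|^{2\nu}\ud\z=0$. Hence $y_0=0$ and $y_\pm=\pm\hat y$. By \eqref{sign}, the entire function $\hat ye^{-\theta}$ is polynomially bounded in the half-plane $|\arg\z+\pi/(2N)|\le\pi/2$. It is $O(e^{-c|\z|^N})$ on the boundary ray $\Sigma_{n+1}$. Its logarithmic integral over the boundary therefore diverges, and $\hat y=0$.
\end{proof}

\subsection{A reproducing formula}

Let $\vp$ be $e^{Q}$ or $e^{-Q}$ times an entire function of exponential type. Since $|\rho|<1$, the function $\ff_\pm\vp$ decays like $e^{-c|\z|^N}$ along and near $\gamma_\pm$. Put
\[
\rr(\z)=\tpi\sum_\pm\int_{\gamma_\pm}\frac{\ff_\pm(\eta)\vp(\eta)}{\eta-\z}\ud\eta .
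\]
Then $\rr=O(1/\z)$ uniformly up to both sides of $\gamma_\pm$, as one sees by moving the contour locally. The value of $\rr$ on the left of $\gamma_\pm$ exceeds the value on the right by $\ff_\pm\vp$. Define
\begin{equation}\label{def:gphi}
g_\pm^\vp=\rr\wedge\ff_\pm,\qquad
g_0^\vp=\begin{cases}\rr\wedge\ff_0&\text{between $\gamma_-$ and $\gamma_+$},\\ \rr\wedge\ff_0+\vp&\text{elsewhere}.\end{cases}
\end{equation}
These functions have no jumps on $\gamma_\pm$, because $\ff_\pm\wedge\ff_0=\pm1$. So $X^\vp=(g_0^\vp,g_+^\vp,g_-^\vp)$ is a triple. We write $g^\vp=(g^\vp_+,g^\vp_-)$. By \eqref{f:bound},
\begin{equation}\label{g:bound}
g_\pm^\vp=O(|\z|^{\nu-1}|e^{\pm\theta}|)\quad\text{for }\pm\Re\z\ge0,\qquad g_0^\vp=O(|\z|^{-\nu-1})\quad\text{on }i\er .
\end{equation}

Call a pair $g$ \emph{tame} if $g_\pm\ff_0/(1\pm\z)$ belongs to the Hardy space $H^1$ of $\pm\Re\z>0$. For instance, $g^\vp$ is tame.

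\begin{lemma}\label{lem:rep}
A tame pair $g$ is determined by $[g]$ on $i\er$, and
\begin{equation}\label{rep}
\ell_\vp(g)=\tpi\int_{i\er}[g](\z)\,g_0^\vp(\z)\ud\z .
\end{equation}
\end{lemma}

\begin{proof}
Cauchy's formula gives
\[
\tpi\int_{i\er}\frac{[g](\z)\ff_0(\z)}{\eta-\z}\ud\z=\pm g_\pm(\eta)\ff_0(\eta),\qquad\pm\Re\eta>0 .
\]
Since $\ff_0$ has no zeros, the first claim follows. For the second, insert $g_0^\vp=\rr\wedge\ff_0$ in \eqref{rep}, interchange the integrals, and use $\ff_\pm\wedge\ff_0=\pm1$. The interchange is justified by the bound $|\eta-\z|^{-1}\le C(1+|\eta|)/(1+|\z|)$ for $\eta\in\gamma_\pm$ and $\z\in i\er$.
\end{proof}

\section{Proof of Proposition~\ref{prop:solv}}\label{sec:solv}

\subsection{An integral transform}

For $j=0,1$ put $p=(-1)^j$ and
\[
\kappa_j(w)=\sqrt{2w/\pi}\,K_{\nu+j-1/2}(w),\qquad\iota_j(w)=\sqrt{2\pi w}\,I_{\nu+j-1/2}(w).
\]
These functions solve $Z''=(1+\nu(\nu-p)w^{-2})Z$. We use the following standard facts \cite[Chapter~10]{DLMF}:
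\begin{equation}\label{bessel}
\kappa_j\iota_j'-\kappa_j'\iota_j=2,\qquad
\kappa_j(we^{\mp\pi i})=\iota_j(w)-p\,\om^{\pm1}\kappa_j(w),\qquad
\iota_0(w)\pm\iota_1(w)=2w^\nu D(\pm w).
\end{equation}
At the origin $\kappa_j=O(|w|^{-|\nu|})$ and $\iota_j=O(|w|^\nu)$. At infinity $\kappa_j=e^{-w}(1+O(1/w))$ in closed subsectors of $|\arg w|<3\pi/2$. If $\nu=0$, then $\kappa_0=\kappa_1=e^{-w}$.

A triple $X$ is \emph{admissible} if each $\psi_k$ is $O(e^{-c|\z|^N})$ on $\Sigma_k$. For $v>0$, it is \emph{$v$-admissible} if this holds after replacing $y_0$ by $y_0-v^\nu D(v\z)$ in the $\psi_k$ of the first kind. The reflection of $X$ is $X^\flat=(y_0(-\z),y_-(-\z),y_+(-\z))$. Put $X^{(j)}=(X+pX^\flat)/2$. Then
\[
\psi_{k+N}[X^{(j)}](\z e^{-\pi i})=p\,\psi_k[X^{(j)}](\z).
\]

Fix $j$, a solution $Z$ of the above differential equation, and a base point $\eta$. For admissible $X$ put
\[
J_k[Z](\eta)=\int_\eta^\infty Z(z\z)\,\psi_k[X^{(j)}](\z)\ud\z,
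\]
where the path ends along $\Sigma_k$. For $v$-admissible $X$ we use the same definition if $k$ is of the second kind. If $k$ is of the first kind, with $|k-lN|<n$, we put instead
\begin{equation}\label{Jreg}
J_k[Z](\eta)=\int_\eta^\infty Z(z\z)\Big(\psi_k[X^{(j)}](\z)-\frac{\om^l}2\iota_j(v\z)\Big)\ud\z-\frac{\om^l}{2}\,\frac{W(\eta)}{z^2-v^2}.
\end{equation}
Here $W(\z)=\iota_j(v\z)\partial_\z Z(z\z)-Z(z\z)\partial_\z\iota_j(v\z)$, so that $W'=(z^2-v^2)Z(z\z)\iota_j(v\z)$. In all cases $\partial_\eta J_k=-Z(z\eta)\psi_k[X^{(j)}](\eta)$. By \eqref{Lpsi}, the sequence $\sL J[Z]$ is independent of $\eta$. We define
\begin{equation}\label{def:Lambda}
\Lambda_k[X](z)=\tpi\sum_{j=0,1}(\sL J[\kappa_j])_k .
\end{equation}

\begin{lemma}\label{lem:transform}
If $X$ is admissible, then the sequence $\Lambda[X]$ satisfies conditions (1), (2), (4) and the growth bound in (3) of RH problem~\ref{rhp}. Moreover,
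\begin{equation}\label{V0}
V_0(\Lambda[X](z))=z^\nu\,\ell_{D(-z\,\cdot)}(y_+,y_-).
\end{equation}
If $X$ is $v$-admissible, the same is true, except that $\Lambda_k[X]$ may have simple poles at the points above $v$. The residue at $z=v$, $\arg z=0$, is $d_k/(2\pi i)$.
\end{lemma}

\begin{proof}
Fix $j$, and put $c=\sL J[\kappa_j]$ and $\tilde c=\sL J[\iota_j]$. The substitution $\z\mapsto\z e^{\mp\pi i}$ gives
\[
J_{k\pm N}[Z](\eta e^{\mp\pi i})=-p\,J_k[Z(\,\cdot\,e^{\mp\pi i})](\eta).
\]
This also holds for \eqref{Jreg}, since $\iota_j(we^{\mp\pi i})=p\,\om^{\mp1}\iota_j(w)$. With \eqref{bessel} we get
\begin{equation}\label{shiftJ}
J_{k\pm N}[\kappa_j](\eta e^{\mp\pi i})=\om^{\pm1}J_k[\kappa_j](\eta)-pJ_k[\iota_j](\eta),
\end{equation}
and we obtain the two relations
\begin{equation}\label{shiftc}
c_{k+N}(ze^{\pi i})=-p\,c_k(z),\qquad c_{k\pm N}(z)=\om^{\pm1}c_k(z)-p\,\tilde c_k(z).
\end{equation}
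The first gives the periodicity in (1), and the second gives \eqref{R1}.

Next we prove \eqref{R2}. By the first relation in \eqref{shiftc} it suffices to take $l=0$. The second relation and \eqref{telescope} give
\begin{equation}\label{Uside}
\om U_0(c)-U_1(c)=p\,U_0(\tilde c)=p\int_\gamma\iota_j(z\z)\,\z^{-\nu}y_+^{(j)}(\z)\ud\z .
\end{equation}
In the expression \eqref{telescope} for $V_0(c)$, start with a base point $\delta>0$. Move it to $i\delta$ in the first bracket and to $-i\delta$ in the second. By \eqref{Lpsi}, this costs the integral of $\kappa_j(z\z)\z^\nu y_0^{(j)}(\z)$ over a semicircle of radius $\delta$, which is $O(\delta+\delta^{1+2\nu})$. By \eqref{shiftJ}, the remaining terms add up to
\[
pJ_{-n}[\iota_j](i\delta)-pJ_n[\iota_j](-i\delta).
\]
As $\delta\to0$ this tends to the right-hand side of \eqref{Uside}, whose integrand is $O(1+|\z|^{2\nu})$ at the origin. This proves \eqref{R2}. Summing \eqref{Uside} over $j$ and using the last identity in \eqref{bessel} gives \eqref{V0}.

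Take $\eta=1$ and paths in $|\z|\ge1$. The growth bound follows from $\kappa_j(w)=O(e^{|w|})$ for $|w|\ge1$. As $z\to0$ we have $c_k=O(|z|^{-|\nu|})$ and $\tilde c_k=O(|z|^\nu)$, which gives (4) for $\nu\ge0$. For $\nu<0$, we have $c_{k+N}+\om^{-1}c_k=(\sL J[Z])_k$ with
\[
Z(w)=2\cos(\pi\nu)\kappa_j(w)-p\,\iota_j(w)=-p\sqrt{2\pi w}\,I_{1/2-\nu-j}(w)=O(|w|^{-\nu}).
\]
So (4) holds in this case too.

Poles can only come from the last term in \eqref{Jreg}. For $Z=\kappa_j$, \eqref{bessel} shows that $W=-2v$ at $z=v$ and $W=2vp\,\om^{-1}$ at $z=ve^{\pi i}$. The sum over $j$ therefore has no pole at $ve^{\pi i}$. At $z=v$ the residue of $\sum_jJ_k[\kappa_j]$ is $\om^l$ for $k$ of the first kind, and $0$ for $k$ of the second kind. Applying $\sL$ gives the sequence $d$.
\end{proof}

\subsection{Asymptotics}

Let $X_\varsigma$ be the $\varsigma$-component of the triple $(\ff_0,\ff_+,\ff_-)$. Multiplication by an entire function maps triples to triples.

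\begin{lemma}\label{lem:asy}
(a) The triples $\z^qe^QX_\varsigma$ are admissible, and $M_k^{(\varsigma,q)}=\Lambda_k[\z^qe^QX_\varsigma]$ satisfies \eqref{asy}.

(b) Let $v>0$ and $\vp=v^\nu e^{-Q}D(v\z)$. Then $e^QX^\vp$ is $v$-admissible, and $\Lambda_k[e^QX^\vp]=O(|z|^{-1/m}\Ee_k)$ uniformly for $|\arg z-k\pi/N|\le\phi_k$.
\end{lemma}

\begin{proof}
The admissibility follows from \eqref{psi:asy}, \eqref{def:gphi} and $|\rho|<1$. Put
\[
z=|z|e^{i(k\pi/N+\phi)},\qquad\z=(|z|/a_k)^{1/m}e^{-k\pi i/N}\xi,\qquad\lambda=a_k^{-1/m}|z|^{N/m}.
\]
We assume $\phi\ge0$; for $\phi<0$ one reflects the paths below. The rays $\Sigma_k$ and $\Sigma_{k\mp1}$ become $\arg\xi=0$ and $\arg\xi=\pm\pi/N$. We choose a base point $\xi_*>0$. The terms $J_{k-1}-J_{k+1}$ then form an integral over one upward path through $\xi_*$, the \emph{main path}. If $k$ is special, the term $t_kJ_k$ adds a \emph{branch} that starts at $\xi_*$. All paths will avoid $0$ and lie in $|\arg\xi|<3\pi/(2N)$, so that $|\arg(z\z)|<3\pi/2$.

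The integrands are
\[
\tfrac12(\kappa_0+\kappa_1)(z\z)\,\psi[X]+\tfrac12(\kappa_0-\kappa_1)(z\z)\,\psi[X^\flat].
\]
The second term vanishes if $\nu=0$. Otherwise $Q$ is even, and the second term obeys the bound of the first with an extra factor $O(1/(z\z))$. This is where we use \eqref{assume}. So in case (a), by \eqref{psi:asy}, the integrand on the main path is
\[
\z^q\big(\delta_{\varsigma,\chi_k}+O(1/\z)\big)e^{\Phi_{\chi_k}(\z)-z\z},
\]
and on the branch it is $O(\z^qe^{\Phi_{-\chi_k}(\z)-z\z})$. In case (b) the same holds with the factor $O(1/\z)$ in front of both exponentials, by \eqref{def:gphi} and $\rr=O(1/\z)$. Up to terms $o(\lambda)(1+|\xi|^m)$, the two exponents are $\lambda F$ and $\lambda\widetilde F$, where
\[
F(\xi)=\xi^N/N-e^{i\phi}\xi,\qquad\widetilde F(\xi)=-c\,\xi^N/N-e^{i\phi}\xi,\qquad c=a_{k+1}/a_k .
\]
Put $\phi'=N\phi/m\in[0,\pi]$. The saddle point of $F$ is $\xi_0=e^{i\phi/m}$, and $\Re F(\xi_0)=-(m/N)\cos\phi'$.

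\emph{The main path.} We construct a path on which $\Re F$ has a strict nondegenerate maximum at $\xi_0$. It crosses $\er_+$ once and ends along rays where $\Re\xi^N<0$.

If $\phi'<\pi/2$, take the arc $\xi=e^{i\beta}$, $\beta_-\le\beta\le\beta_+$, with $\beta_\pm=(\pm\pi-\phi)/(N+1)$. Continue radially outwards from both ends. On the arc,
\[
\partial_\beta\Re F=2\cos\frac{(N+1)\beta+\phi}2\,\sin\frac{\phi-m\beta}2 ,
\]
so the maximum is at $\beta=\phi/m$. On the two rays $\Re F=-(|\xi|^N/N+|\xi|)\cos(\beta_\pm+\phi)$. This is decreasing, since $|\beta_\pm+\phi|<\pi/2$.

If $\phi'>\pi/2$, come in along $\arg\xi=-\pi/N$, follow a small circle $|\xi|=\delta$, and go out along the ray through $\xi_0$. On the last ray $\Re F=(|\xi|-|\xi|^N/N)|\cos\phi'|$, with a positive maximum at $\xi_0$. On the circle $F=O(\delta)$. On the first ray,
\[
\Re F\le\frac mN\max\{0,-\cos(\phi-\pi/N)\}^{N/m}<\frac mN|\cos\phi'|,
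\]
because $0<\phi-\pi/N<\phi'\le\pi$.

If $\phi'=\pi/2$, then $\Re F(\xi_0t)=-\Im(t^N/N-t)$. Take a short segment through $t=1$ in the direction $e^{\pi i/4}$. Continue radially outwards from its upper end and radially inwards from its lower end. On both rays $\Im(t^N/N-t)/|t|$ increases as we move away from the segment, so $\Re F<0=\Re F(\xi_0)$. Complete the path by a small circle and the ray $\arg\xi=-\pi/N$. There $\Re F<0$, because $|\arg\xi+\phi|<\pi/2$.

\emph{The branch.} We need $\sup\Re\widetilde F<\Re F(\xi_0)$ on the branch. If $\phi\le\pi/2$, use the real interval $[\xi_*,\infty)$, on which $\Re\widetilde F\le\Re\widetilde F(\xi_*)<\Re F(\xi_*)$. Now let $\phi>\pi/2$, so that $\xi_*=\delta$ and $\Re F(\xi_0)>0$. If $\rho=0$, then $c=1$, and on the same interval
\[
\Re\widetilde F\le(m/N)|\cos\phi|^{N/m}<(m/N)|\cos\phi'|.
\]
If $\rho\ne0$, then $\phi\le\pi/2+\pi/(2N)$. Follow the circle $|\xi|=\delta$ and then the ray $\arg\xi=-\pi/(2N)+\delta'$. On this ray $\Re\widetilde F\le|\xi|\sin\delta'-c|\xi|^N\sin(N\delta')/N$, whose maximum is $O(\delta')$. It suffices to take $\delta$ and $\delta'$ small.

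The branch is therefore exponentially negligible. So are the terms $W(\eta)$ in case (b), since they are bounded by $\exp(\lambda(\Re F(\xi_*)-\xi_*^N/N)+o(\lambda))$. After a small local deformation, the main path passes through the exact saddle point $\z_k$. The same paths then serve for all nearby values of $\phi$. Laplace's method and compactness in $\phi$ give (a) and (b).
\end{proof}

Lemmas~\ref{lem:transform} and \ref{lem:asy}(a) show that RH problem~\ref{rhp} has a solution.

\subsection{A Liouville argument}

\begin{lemma}\label{lem:liouville}
Let $M$ solve RH problem~\ref{rhp}. Then any $2m$ consecutive vectors $M_k(z)$ are linearly independent.

Let $\Lambda_k$ be scalar functions, meromorphic with poles above finitely many points $z\ne0$. Assume that they satisfy the periodicity in (1), conditions (2) and (4), and the growth bound in (3). Assume also that $\Lambda_k=O(|z|^\beta\Ee_k)$ in the sectors of \eqref{asy}. Then the row vector $R(z)$ with $R(z)M_k(z)=\Lambda_k(z)$ for all $k$ is a rational function. It is analytic at $0$ and is $O(|z|^\beta)$ at infinity.
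\end{lemma}

\begin{proof}
By Lemma~\ref{lem:S}, a change of coordinates on $\Ss$ multiplies the matrix \eqref{window} on the right by a constant invertible matrix. Since $\det T=1$, the determinant of \eqref{window} for fixed $j$ is single-valued. Since $T-\varpi$ has rank $m$, condition (4) provides coordinates in which $m$ columns are $O(|z|^{|\nu|})$ and the other $m$ are $O(|z|^{-|\nu|})$. So the determinant is entire, of order at most $N/m<2$.

On each of the four half-axes, \eqref{asy} applies to all columns of \eqref{window}, for every $\rho$. Indeed, take $j=0,n,N,N+n$. The special indices that occur then satisfy $|\arg z-k\pi/N|\le\pi/2+\pi/(2N)$. The $2m$ points $\z_k$ are all the roots of $\Phi_+'=z$ and of $\Phi_-'=z$. The Vandermonde determinant shows that on the half-axes the matrix \eqref{window} equals
\begin{equation}\label{factor}
\diag(|z|^{q/m})\,B(z)\,\diag(\Ee_k(z)),\qquad B,\ B^{-1}\text{ bounded}.
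\end{equation}
The sum $S(z)$ of the exponents $\Phi_{\chi_k}(\z_k)-z\z_k$ is symmetric in the roots, hence a polynomial in $z$. It is $O(|z|^{N/m})$, so its degree is at most one. By \eqref{factor}, the determinant times $e^{-S}$ is bounded above and below for large $z$ on the half-axes. By the Phragm\'en-Lindel\"of theorem in the four quadrants, it is a nonzero constant. This proves the first claim.

The vector $R$ exists by (2) and is single-valued by (1). Cramer's rule in the above coordinates shows that $R$ is bounded at $0$, and that $R=O(\exp(C|z|^{N/m}))$ at infinity. By \eqref{factor} it is $O(|z|^\beta)$ on the half-axes. The Phragm\'en-Lindel\"of theorem extends this bound to all directions.
\end{proof}

Apply the lemma to the rows of a second solution, with $\beta=(m-1)/m<1$. Each $R$ is entire and hence constant. The resulting matrix is invertible by the first claim of the lemma. This completes the proof of Proposition~\ref{prop:solv}. \bol

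\section{Proofs of Theorems~\ref{thm:main} and \ref{thm:exact}}\label{sec:main}

Throughout this section we fix $u,v$ and write
\[
\vp=\vp_{Q,u},\qquad\vp^\dagger=\vp_{Q^\dagger,v},\qquad\tvp(\z)=\vp^\dagger(-\z)=|v|^\nu e^{-Q(\z)}D(v\z).
\]

\subsection{The kernel $K$ as an inner product}

\begin{lemma}\label{lem:K}
We have
\[
K(u,v)=\ell_\vp(g^\tvp)=\tpi\int_{i\er}g_0^\vp(\z)\,g_0^\tvp(\z)\,|\z|^{2\nu}\ud\z .
\]
\end{lemma}

\begin{proof}
Let $v>0$ and apply Lemma~\ref{lem:liouville} to $\Lambda=\Lambda[e^QX^\tvp]$, with $\beta=-1/m$. This is allowed by Lemmas~\ref{lem:transform} and \ref{lem:asy}(b). The rational function $R$ vanishes at infinity. Its only pole is a simple one at $v$, with residue $v^\nu\que(v)/(2\pi i)$. Hence
\[
\Lambda_k(z)=v^\nu\,\frac{\que(v)M_k(z)}{2\pi i(z-v)}\qquad\text{for all }k .
\]
Apply $V_0$ and use \eqref{V0} and \eqref{def:pq}. The result is
\[
\frac{\que(v)\pee(z)}{2\pi i(z-v)}=\ell_{e^QD(-z\,\cdot)}\big(g^{e^{-Q}D(v\,\cdot)}\big).
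\]
The right-hand side is entire in $z$ and $v$, so the identity extends to $v<0$. This gives the first equality. The second follows from \eqref{rep} and \eqref{triple}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

For $\eps\ge0$ and $h=(h_+,h_-)\in L^2(\er_+)^2$, define the pair $\Gamma_\eps h$ by
\[
(\Gamma_\eps h)_\pm(\z)=(\eps\pm\z)^\nu e^{\pm\theta(\z)}\int_0^\infty e^{\mp x\z}h_\pm(x)\ud x .
\]
By the Paley-Wiener theorem, the range $\Hh_\eps$ of $\Gamma_\eps$ consists of the pairs for which $(\eps\pm\z)^{-\nu}e^{\mp\theta}g_\pm$ lies in the Hardy space $H^2$. For $\eps>0$ this space does not depend on $\eps$, and we denote it by $\Hh$. All these pairs are tame, since $(\eps\pm\z)^\nu e^{\pm\theta}\ff_0/(1\pm\z)\in H^2$ by \eqref{f:bound}. Put $w_\eps=(\eps^2+|\z|^2)^\nu$ and
\[
B_\eps(g,\tilde g)=\tpi\int_{i\er}[g](\z)\,[\tilde g](-\z)\,w_\eps^{-1}\ud\z .
\]
Then
\begin{equation}\label{gram}
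B_\eps(\Gamma_\eps h,\Gamma_\eps\tilde h)=\langle h,\Gop_\eps\tilde h\rangle,\qquad
\ell_\vp(\Gamma_\eps h)=\langle b^\eps_{Q,u},h\rangle .
\end{equation}
The second identity is immediate from \eqref{def:b}. In the first, the diagonal terms are Plancherel's formula. For the off-diagonal terms, take $h,\tilde h\in C_c^\infty(0,\infty)$ and move $i\er$ to $\gamma_0$, using \eqref{sign}. Since $(\eps+\z)^\nu(\eps-\z)^{-\nu}e^{2\theta}$ is unimodular on $i\er$, this also shows that $\Aop_\eps$ is bounded. The identity then extends to all $h,\tilde h$.

On $i\er$ we have $[\Gamma_\eps\bar h](-\z)=\overline{[\Gamma_\eps h](\z)}$. Hence
\begin{equation}\label{norm}
\langle h,\Gop_\eps\bar h\rangle=\frac1{2\pi}\int_{i\er}|[\Gamma_\eps h]|^2\,w_\eps^{-1}\,|\mathrm d\z| .
\end{equation}
By Lemma~\ref{lem:rep}, $\Gop_\eps$ is nonnegative and injective for every $\eps\ge0$.

Let $\eps>0$. The contour in \eqref{def:A} can be moved into $\Re\z>0$, passing to the left of $\eps$. This writes $\Aop_\eps$ as an absolutely convergent integral of the rank one kernels $e^{-x\z}e^{-y\z}$. So $\Aop_\eps$ is trace class and $\Gop_\eps$ is invertible. By \eqref{norm}, $\mathcal V_\eps=\{[g]w_\eps^{-1/2}:g\in\Hh\}$ is a closed subspace of $L^2(i\er)$.

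If $g$ belongs to $\Hh_\eps$, then so does $g^\flat=(g_-(-\z),g_+(-\z))$. Lemma~\ref{lem:rep} gives
\begin{equation}\label{rep2}
\ell_{\vp^\dagger}(g)=\ell_\tvp(g^\flat)=\tpi\int_{i\er}[g](-\z)\,g_0^\tvp(\z)\ud\z .
\end{equation}
Put $g_\eps=\Gamma_\eps\Gop_\eps^{-1}b^\eps_{Q^\dagger,v}$. By \eqref{gram}, $B_\eps(g,g_\eps)=\ell_{\vp^\dagger}(g)$ for all $g\in\Hh$. Comparing with \eqref{rep2}, we see that
\[
F_\eps:=[g_\eps]w_\eps^{-1/2}\quad\text{is the orthogonal projection of }g_0^\tvp w_\eps^{1/2}\text{ onto }\mathcal V_\eps .
\]
Furthermore, by \eqref{gram} and \eqref{rep},
\begin{equation}\label{Leps}
\Ll_\eps(u,v)=\ell_\vp(g_\eps)=\tpi\int_{i\er}F_\eps\,g_0^\vp\,w_\eps^{1/2}\ud\z .
\end{equation}

By \eqref{g:bound} and dominated convergence, $g_0^\vp w_\eps^{1/2}\to g_0^\vp|\z|^\nu$ in $L^2$ as $\eps\downarrow0$. Likewise $g_0^\tvp w_\eps^{1/2}$ tends to
\[
F_0:=g_0^\tvp|\z|^\nu=[g^\tvp]\,|\z|^{-\nu}.
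\]
We claim that the distance from $F_0$ to $\mathcal V_\eps$ tends to zero. If $\nu\ge0$, then $g^\tvp$ is bounded at the origin, so $g^\tvp\in\Hh$ by \eqref{g:bound}. The functions $[g^\tvp]w_\eps^{-1/2}\in\mathcal V_\eps$ are dominated by $|F_0|$ and tend to $F_0$. If $\nu<0$, put $g^\delta_\pm=\pm\z(\delta\pm\z)^{-1}g_\pm^\tvp$, so that $g^\delta\in\Hh$. Each of the two functions $g_\pm^\tvp|\z|^{-\nu}$ lies in $L^2$. So $[g^\delta]w_\eps^{-1/2}$ tends to $F_0$ if we let first $\eps\downarrow0$ and then $\delta\downarrow0$. This proves the claim.

It follows that $F_\eps\to F_0$ in $L^2$. Theorem~\ref{thm:main} now follows from \eqref{Leps} and Lemma~\ref{lem:K}. \bol

\subsection{Proof of Theorem~\ref{thm:exact}}

For $\eps=0$, the power factor in \eqref{def:A} equals $\om$ on the upper ray and $\om^{-1}$ on the lower ray. Integration by parts gives
\begin{equation}\label{A0}
A_0(x)=\frac{\sin\pi\nu}{\pi(1+x)}+O\big((1+x)^{-2}\big),\qquad x\ge0 .
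\end{equation}
The kernel $(1+x+y)^{-1}=\int_0^\infty e^{-t(1+x+y)}\ud t$ defines a nonnegative operator. Its norm is at most $\pi$ by Hilbert's inequality. The error term in \eqref{A0} gives a Hilbert-Schmidt operator. Since $|\sin\pi\nu|<1$, the operator $\Gop_0$ is a compact perturbation of an invertible one. It is injective, hence invertible.

We have $\mu-1/2<\nu<\mu+1/2$. For $g\in\mathcal P$, these two inequalities show that $[g]|\z|^{-\nu}$ is square integrable at infinity and at the origin, respectively. They also show that $g$ is tame. Moreover $\Hh_0\cap\mathcal P=\{0\}$, since $(\pm\z)^{-\nu}P_\pm\in H^2$ forces $P_\pm$ to vanish to order $\mu$ at the origin. In the coordinates $L^2(\er_+)^2\oplus\cee^\mu$, the form $B_0$ on $\Hh_0\oplus\mathcal P$ has the matrix
\begin{equation}\label{biggram}
\begin{pmatrix}\Gop_0&(\mathsf a_k)_k\\ (\mathsf a_j)_j^T&(B_0(g^j,g^k))_{j,k}\end{pmatrix}.
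\end{equation}
This matrix is real and nonnegative as in \eqref{norm}, and it is injective by Lemma~\ref{lem:rep}. So its Schur complement $\Delta$ is positive definite.

We show that $g^\tvp\in\Hh_0\oplus\mathcal P$. Write $g_\pm^\tvp=\pm\hat y+g_0^\tvp\upsilon_\pm$ as in \eqref{local}. Let $P_\pm$ be the Taylor polynomial of $\pm e^{\mp\theta}\hat y$ of degree less than $\mu$. Then $(e^\theta P_+,e^{-\theta}P_-)\in\mathcal P$. The function $(\pm\z)^{-\nu}(e^{\mp\theta}g_\pm^\tvp-P_\pm)$ is $O(|\z|^{\mu-\nu}+|\z|^\nu)$ at the origin and $O(|\z|^{-1}+|\z|^{\mu-1-\nu})$ at infinity. So it lies in $H^2$, as required.

The space $\mathcal P$ is invariant under $\flat$, so \eqref{rep2} holds on $\Hh_0\oplus\mathcal P$. It says that $\ell_{\vp^\dagger}(g)=B_0(g,g^\tvp)$. The coordinates of $g^\tvp$ are therefore obtained by applying the inverse of \eqref{biggram} to $\big(b^0_{Q^\dagger,v},(\ell_{\vp^\dagger}(g^k))_k\big)$. Insert this in $K(u,v)=\ell_\vp(g^\tvp)$ and invert \eqref{biggram} blockwise. This gives the formula in Theorem~\ref{thm:exact}. \bol

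\section{Proofs of Proposition~\ref{prop:one} and Corollary~\ref{cor:hard}}\label{sec:one}

\subsection{The $4\times4$ Riemann-Hilbert problem}

We recall the problem from \cite{D1,D2}. It has ten outward rays, with the arguments $0$, $\vartheta$, $\pi/3$, $2\pi/3$, $\pi-\vartheta$ and these numbers plus $\pi$, where $0<\vartheta<\pi/3$. We number them $0,\dots,9$ in this order, and $\Omega_k$ is the sector between the rays $k$ and $k+1$. Other allowed angles give an equivalent problem, cf.\ \cite[Section~2.1]{Kui}. The matrix $\MM$ satisfies $\MM_+=\MM_-\JJ_k$ on ray $k$. In terms of the matrix units $E_{jk}$,
\[
\begin{array}{ll}
\JJ_0=E_{13}-E_{31}+E_{22}+E_{44},&\JJ_5=E_{42}-E_{24}+E_{11}+E_{33},\\
\JJ_1=\JJ_9=I+E_{31},&\JJ_4=\JJ_6=I-E_{42},\\
\JJ_2=I-\om(E_{21}-E_{34}),&\JJ_7=I-\om(E_{12}-E_{43}),\\
\JJ_3=I+\om^{-1}(E_{12}-E_{43}),\qquad&\JJ_8=I+\om^{-1}(E_{21}-E_{34}).
\end{array}
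\]
At infinity, $\MM=(I+O(1/z))\,\mathbf D\,\mathcal A\,\mathbf E$, where
\begin{gather*}
\mathbf D=\diag((-z)^{-1/4},z^{-1/4},(-z)^{1/4},z^{1/4}),\qquad
\mathcal A=\frac1{\sqrt2}\begin{pmatrix}I_2&-i\sigma_3\\-i\sigma_3&I_2\end{pmatrix},\\
\mathbf E=\diag\big(e^{-\theta_1+r_1^2\tau z},e^{-\theta_2-r_2^2\tau z},e^{\theta_1+r_1^2\tau z},e^{\theta_2-r_2^2\tau z}\big),
\end{gather*}
with $\sigma_3=\diag(1,-1)$, $\theta_1=\frac23r_1(-z)^{3/2}+2s_1(-z)^{1/2}$ and $\theta_2=\frac23r_2z^{3/2}+2s_2z^{1/2}$. At the origin, $\MM$ and $\MM^{-1}$ are $O(z^\nu)$ if $\nu\le0$. If $\nu\ge0$, then $\MM=O(z^{-\nu})$, the first and fourth columns are $O(z^\nu)$ in $\Omega_1\cup\Omega_8$, and the second and third are $O(z^\nu)$ in $\Omega_3\cup\Omega_6$. In both cases of Proposition~\ref{prop:one} there is a unique solution, by \cite[Proposition~2.2]{D2} and \cite[Theorem~2.2]{D1}. It has determinant $1$.

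Let $\MM_1$ be the analytic continuation of $\MM$ from $\Omega_1$, and let $e_j$ be the unit vectors of $\cee^4$. Using $\JJ_1$ and $\JJ_2$, the definitions in \cite{D2} and \cite{D1} can be written as
\[
K_{\rm tac}(u,v)=\frac{e_3^T\MM_1^{-1}(v)\MM_1(u)e_1}{2\pi i(u-v)},\qquad
K^\alpha_{\rm hard}(u^2,v^2)=\frac{e_3^T\MM_1^{-1}(v)H^{-1}(v)H(u)\MM_1(u)e_1}{2\pi i(u^2-v^2)},
\]
where
\[
H(u)=\diag(u^{1/2},u^{-1/2},u^{1/2},u^{-1/2})\,\diag\left(\begin{pmatrix}1&-1\\1&1\end{pmatrix},\begin{pmatrix}1&1\\-1&1\end{pmatrix}\right).
\]

\subsection{Proof of Proposition~\ref{prop:one}}

For $n=1$, the relations \eqref{R1}--\eqref{R2} give
\begin{equation}\label{rel:one}
\begin{aligned}
M_{3l-1}+M_{3l+1}&=\om M_{3l}-M_{3l+3}=\om^{-1}M_{3l}-M_{3l-3},\\
M_{3l-2}+\om^{-1}M_{3l-1}&=-M_{3l+2}-\om M_{3l+1}.
\end{aligned}
\end{equation}
For $0<\arg z<2\pi$, let $\widetilde\MM$ be the matrix with the following columns.
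\[
\begin{array}{l|llll}
\Omega_0&M_{-1}&M_0&M_1&-M_2-\om M_1\\
\Omega_1&M_{-1}+M_1&M_0&M_1&-M_2-\om M_1\\
\Omega_2&-M_3&M_0&M_1&-M_2\\
\Omega_3&-M_3&-M_4-M_2&M_1+\om^{-1}M_2&-M_2\\
\Omega_4&-M_3&-M_4&M_1+\om^{-1}M_2&-M_2\\
\Omega_5&-M_3&-M_2&-M_5-\om M_4&M_4\\
\Omega_6&-M_3&-M_2-M_4&-M_5-\om M_4&M_4\\
\Omega_7&-M_3&M_6&-M_5&M_4\\
\Omega_8&M_7+M_5&M_6&-M_5&M_4+\om^{-1}M_5\\
\Omega_9&M_7&M_6&-M_5&M_4+\om^{-1}M_5
\end{array}
\]
By \eqref{rel:one} and condition (1), $\widetilde\MM$ has the jumps $\JJ_k$. Each $M_k$ in the table is used within its sector $|\arg z-k\pi/3|\le2\pi/3$. In each sum, the second term is exponentially smaller than the first. Up to a constant that depends only on the parity of $k$, the function $\Ee_k$ is the leading asymptotic term of
\begin{align*}
&e^{-k\pi i/3}e^{-r_2^2\tau z}\Ai\big(e^{-k\pi i/3}r_2^{2/3}(z+2s_2/r_2)\big),&&k\text{ even},\\
&e^{-k\pi i/3}e^{r_1^2\tau z}\Ai\big(e^{-k\pi i/3}r_1^{2/3}(z-2s_1/r_1)\big),&&k\text{ odd}.
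\end{align*}
Inserting this in \eqref{asy}, we find $\widetilde\MM=\mathbf D(\mathcal A+O(z^{-1/2}))\mathbf E$ after permuting the rows and multiplying them by constants. Hence $\widetilde\MM\MM^{-1}$ has no jumps and is bounded at infinity.

If $\nu\le0$, this product is $O(z^{2\nu})$ at the origin, so the singularity there is removable. If $\nu\ge0$, it has at most a pole. In $\Omega_1$ the first and fourth columns of $\widetilde\MM$ are $\om M_0-M_3$ and $(\om M_{-1}-M_2)-\om(\om M_0-M_3)$, which are $O(z^\nu)$ by (4). So the product is bounded in $\Omega_1$ and there is no pole. In both cases $\widetilde\MM\MM^{-1}$ is a constant invertible matrix.

Multiplying all $M_k$ by a constant matrix does not change $K$, so we may assume $\widetilde\MM=\MM$. The row $\Omega_1$ of the table and \eqref{def:d} give
\[
\MM_1(z)e_1=z^\nu\pee(z),\qquad e_3^T\MM_1^{-1}(z)=z^\nu\que(z).
\]
This proves (a).

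For (b), put $\mathbf S=E_{12}+E_{21}-E_{34}-E_{43}$. The matrix $\mathbf S\MM(-z)\mathbf S$ solves the same RH problem as $\MM(z)$, so the two are equal. From the row $\Omega_6$ of the table and $V_1=-\om^{-1}V_0$ we get
\[
\mathbf S\MM_1(u)e_1=-V_1(M(ue^{\pi i}))=u^\nu\pee(-u),\qquad u>0 .
\]
A direct calculation gives $H^{-1}(v)H(u)=\big((u+v)I-(u-v)\mathbf S\big)/(2\sqrt{uv})$. Therefore
\[
K^\alpha_{\rm hard}(u^2,v^2)=\frac{(uv)^\nu}{2\sqrt{uv}}\left(\frac{\que(v)\pee(u)}{2\pi i(u-v)}-\frac{\que(v)\pee(-u)}{2\pi i(u+v)}\right),
\]
which is \eqref{evenpart}. \bol

\subsection{Proof of Corollary~\ref{cor:hard}}

Since $Q$ is even, replacing $u$ by $-u$ interchanges the two components of $b^\eps_{Q,u}$. By \eqref{bessel}, their sum is $\sqrt{2u}\,\beta^\eps_{\tau,u}$. Passing from $Q$ to $Q^\dagger$ changes the sign of $\tau$ in $Q$. On vectors with equal components, $\Gop_\eps$ acts as $\Een+\Aop_\eps$. Hence
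\[
\Ll_\eps(u,v)+\Ll_\eps(-u,v)=2\sqrt{uv}\,\big\langle\beta^\eps_{\tau,u},(\Een+\Aop_\eps)^{-1}\beta^\eps_{-\tau,v}\big\rangle .
\]
The first formula follows from Theorem~\ref{thm:main} and \eqref{evenpart}.

Now let $-1<\alpha<1$, that is, $-1/2<\nu<3/2$. Then $\sin\pi\nu>-1$. By \eqref{A0} and the remarks after it, $\Een+\Aop_0$ is a compact perturbation of an invertible operator. It is injective by \eqref{norm}, hence invertible.

Let $g^{\rm ev}=(g^\tvp+(g^\tvp)^\flat)/2$. For the corresponding triple, the function $\hat y$ in \eqref{local} is odd. So at the origin
\[
\z^{-\nu}g_+^{\rm ev}=O\big(|\z|^{1-\nu}+|\z|^\nu|\log|\z||\big),
\]
which is square integrable. Together with \eqref{g:bound} this gives $g^{\rm ev}=\Gamma_0(h,h)$ for some $h\in L^2(\er_+)$. For all $g=g^\flat\in\Hh_0$, \eqref{rep2} gives $\ell_{\vp^\dagger}(g)=B_0(g,g^\tvp)=B_0(g,g^{\rm ev})$. By \eqref{gram}, this means $2(\Een+\Aop_0)h=\sqrt{2v}\,\beta^0_{-\tau,v}$. The function $\vp_{Q,u}+\vp_{Q,-u}$ is even, so Lemma~\ref{lem:K} yields
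\[
K(u,v)+K(-u,v)=\ell_{\vp_{Q,u}+\vp_{Q,-u}}(g^{\rm ev})=2\sqrt{2u}\,\langle\beta^0_{\tau,u},h\rangle .
\]
With \eqref{evenpart}, this is the formula for $\eps=0$. \bol

\end{document}
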